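\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,tikz}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\area}{\operatorname{Area}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title[Optimal stretching by Pick's theorem]{Optimal stretching by Pick's theorem and averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laugesen and Liu proved that the area-preserving stretch of a concave curve that captures the most positive-integer lattice points becomes balanced as the area grows. We give a short elementary proof, under their weakest hypotheses and with their convergence rate and error term. Pick's theorem bounds the count from above for each stretch factor, and averaging over the stretch factor bounds the maximum from below. No estimate of van der Corput type and no Fourier analysis is needed.
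\end{abstract}

\maketitle

\section{\bf Introduction}

How should a large convex region in the first quadrant be stretched along the axes, with its area held fixed, in order to capture as many positive-integer lattice points as possible? Antunes and Freitas \cite{AF}, who were minimizing Dirichlet eigenvalues of rectangles, found that the best quarter ellipses tend to a quarter disk. Laugesen and Liu \cite[Theorems~3 and~4]{LL} proved the corresponding fact for a broad class of concave curves: the ratio of the two intercepts of an optimal curve tends to $1$. They also gave a rate of convergence and a two-term formula for the maximal count. Here we reprove their results, as Theorems~\ref{th:smooth} and~\ref{th:general}, using only concavity and Pick's theorem.

The earlier proofs first establish a two-term asymptotic formula for the count at every stretch factor. Laugesen and Liu, following Kr\"atzel \cite{Kr}, reduce this formula by Euler--Maclaurin summation to a theorem of van der Corput \cite{vdC} on sums of fractional parts, which they quote and which carries the main difficulty. Marshall \cite{M} uses Poisson summation and the decay of the Fourier transform of a convex body. His argument works in all dimensions, but requires more smoothness and nonvanishing curvature. Smooth domains of finite type are treated in \cite{GJ,GW}.

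Our observation is that the maximization problem needs only half of that asymptotic formula. An upper bound is needed at every competing stretch factor, and a lower bound at just one. For the upper bound we apply Pick's theorem to the convex hull of the captured points. The area between the hull and the curve has the favorable sign and can be thrown away, and so we need only count lattice points on the boundary of the hull (Section~\ref{sec:upper}). For the lower bound we average over stretch factors near $1$, which calls for no arithmetic at all (Section~\ref{sec:lower}).

\subsection*{Sources of the ideas}
B\'ar\'any and Larman \cite{BL} approached the circle problem through the convex hull of the lattice points; see Klazar's account \cite{Kl}. Marshall and Steinerberger \cite{MS} applied Pick's theorem to this hull in the stretching problem for triangles. Separating short lattice steps from long ones goes back to Jarn\'{\i}k \cite{J}. For a disk, Har-Peled \cite[Section~3]{HP} counts the lattice points on the boundary of the hull by means of the lattice line adjacent to each edge, and Proposition~\ref{pr:boundary} adapts that idea to curves with corners and degenerating curvature. Averaging a lattice count over translations is classical \cite{Ke}. The final comparison, in which one bounds the stretch factor $s$ and then uses the strict minimum of $s+s^{-1}$, follows \cite{AF,LL}. The contribution of this paper is to pair the one-sided hull estimate with an average over $s$, and to do so without losing generality or precision.

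The method gives no comparably sharp lower bound at a prescribed stretch factor. Thus it does not address the companion minimization problem \cite[Theorem~7]{LL}, in which points on the axes are counted too.

\section{\bf Assumptions and definitions}

Let $\Gamma$ be the graph of a continuous, concave, strictly decreasing function $f$ on $[0,L]$, with $f(0)=L$ and $f(L)=0$. The inverse function $g$ has the same properties. Put $A=\int_0^L f(x) \ud x$. For $r,s>0$, the stretched curve $r\Gamma(s)$ is the graph of
\[
F(x)=rs f(sx/r), \qquad \text{with intercepts} \quad X=rL/s, \quad Y=rLs .
\]
Together with the axes it bounds a closed convex region $K$ of area $Ar^2$. The number of positive-integer lattice points in $K$ is
\[
N(r,s)=\sum_{1\leq j\leq X} \lfloor F(j) \rfloor .
\]
This is an integer between $0$ and $Ar^2$, and so it attains a maximum over $s>0$. Let $S(r)$ be the set of maximizers. Interchanging the axes exchanges $f$ with $g$ and $s$ with $s^{-1}$.

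\begin{definition}
The class $PC^2(0,\alpha]$ consists of the continuous functions on $(0,\alpha]$ that, for some partition $0<\alpha_1<\dots<\alpha_l=\alpha$, are $C^2$ on each of the \emph{pieces} $(0,\alpha_1]$, $[\alpha_1,\alpha_2],\dots,[\alpha_{l-1},\alpha_l]$. Derivatives at the ends of a piece are one-sided.
\end{definition}

The one result we quote is \emph{Pick's theorem} \cite{P}: a convex polygon with vertices in $\mathbb{Z}^2$ and nonempty interior, having $i$ lattice points in its interior and $b$ on its boundary, has area $i+b/2-1$.

Constants $C,C'$ and those implied by $O(\cdot)$ may depend on the curve, on the data in the theorems, and on a fixed compact range of $s$, but on nothing else.

\section{\bf Main results}

Fix a point $(\alpha,\beta)\in\Gamma$ with $\alpha,\beta>0$.

\begin{theorem}[Asymptotic balance for smooth curves]\label{th:smooth}
Let $f\in C^2[0,\alpha]$ and $g\in C^2[0,\beta]$, with $f''<0$ and $g''<0$ on these intervals. Then as $r\to\infty$,
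\[
\sup_{s\in S(r)}|s-1|=O(r^{-1/6}), \qquad \max_{s>0}N(r,s)=Ar^2-Lr+O(r^{2/3}).
\]
\end{theorem}

This is \cite[Theorem~3]{LL}, without the assumption made there that $f''$ and $g''$ are monotonic. The next result is \cite[Theorem~4]{LL}. It permits corners, and lets the curvature tend to zero or infinity at the intercepts.

\begin{theorem}[Asymptotic balance for general curves]\label{th:general}
Let $f\in PC^2(0,\alpha]$ and $g\in PC^2(0,\beta]$, with $f''$ and $g''$ negative and monotonic on each piece. Suppose there are positive functions $\delta(r),\epsilon(r)$ and constants $a_1,a_2,b_1,b_2>0$ for which
\begin{align*}
\delta(r)&=O(r^{-2a_1}), & |f''(\delta(r))|^{-1}&=O(r^{1-4a_2}),\\
\epsilon(r)&=O(r^{-2b_1}), & |g''(\epsilon(r))|^{-1}&=O(r^{1-4b_2}),
\end{align*}
and put $e=\min\{\frac16,a_1,a_2,b_1,b_2\}$. Then as $r\to\infty$,
\[
\sup_{s\in S(r)}|s-1|=O(r^{-e}), \qquad \max_{s>0}N(r,s)=Ar^2-Lr+O(r^{1-2e}).
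\]
\end{theorem}

\begin{example}
The Lam\'e curve $x^\gamma+y^\gamma=1$, $1<\gamma<\infty$, satisfies these hypotheses with $e=\min\{\frac16,\frac{1}{2\gamma}\}$; see \cite[Example~5]{LL}.
\end{example}

The two theorems are proved together in Section~\ref{sec:proof}, with $e=1/6$ in the case of Theorem~\ref{th:smooth}. Their hypotheses enter only through the next lemma, in which $f'(0)$ is the right derivative (finite, since $f$ is concave and decreasing).

\begin{lemma}[Curvature bound]\label{le:curv}
Assume the hypotheses of either theorem, and put $\kappa=r^{4e-1}$. For large $r$ there is a number $\tau\geq0$, with $\tau=O(r^{-2e})$, such that
\begin{equation}\label{eq:curv}
\kappa+|f'(x)-f'(0)|\leq C|f''(x)|
\end{equation}
for all $x\in(\tau,\alpha)$ other than partition points. The same holds for $g$ on $(\tau,\beta)$. Moreover,
\begin{equation}\label{eq:end}
f(L-2/r)=O(r^{-2e}).
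\end{equation}
\end{lemma}

\begin{proof}
Take $\tau=0$ for Theorem~\ref{th:smooth} and $\tau=\max\{\delta(r),\epsilon(r)\}$ for Theorem~\ref{th:general}. The left side of \eqref{eq:curv} is bounded, and so the inequality holds on every piece where $|f''|$ is bounded away from zero. That leaves only the first piece in Theorem~\ref{th:general}, when $|f''|$ is nondecreasing there. In that case $|f''(x)|\geq|f''(\delta(r))|\geq\kappa/C'$ and $|f'(x)-f'(0)|\leq x|f''(x)|$, which gives \eqref{eq:curv}. The proof for $g$ is identical.

Let $y=f(L-2/r)$, which is less than $\beta$ for large $r$. The function $g$ is concave and decreasing, with $g''\leq-\kappa/C$ on $(\tau,\beta)$ apart from partition points. Hence either $y\leq\tau$, or else $2/r=g(0)-g(y)\geq\kappa(y-\tau)^2/(2C)$. Both cases give \eqref{eq:end}.
\end{proof}

\section{\bf Upper bound from the convex hull}\label{sec:upper}

Suppose $X,Y\geq1$. Let $P\subset K$ be the convex hull of $K\cap\mathbb{Z}^2$, and let $B$ be the number of positive-integer lattice points on the boundary of $P$. See Figure~\ref{fig:hull}.

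\begin{figure}[ht]
\begin{tikzpicture}[scale=0.52]
\filldraw[fill=black!10] (0,0)--(0,7)--(2,7)--(4,6)--(6,4)--(7,2)--(7,0)--cycle;
\draw[->] (0,0)--(8.6,0);
\draw[->] (0,0)--(0,8.6);
\draw[thick] (7.6,0) arc (0:90:7.6);
\foreach \i in {0,...,8} \foreach \j in {0,...,8} \fill (\i,\j) circle (0.05);
\foreach \i/\j in {1/7,2/7,4/6,5/5,6/4,7/2,7/1} \fill (\i,\j) circle (0.16);
\node at (2.5,3.5) {$P$};
\node[below] at (7.6,0) {$X$};
\node[left] at (0,7.6) {$Y$};
\end{tikzpicture}
\caption{The hull $P$ under a circle of radius $7.6$. The $B=7$ boundary points off the axes are enlarged.}
\label{fig:hull}
\end{figure}

\begin{lemma}[Pick bound]\label{le:pick}
If $X,Y\geq1$ then
\[
N(r,s)\leq Ar^2-\frac{X+Y}{2}+\frac{B+3}{2}
\qquad\text{and}\qquad
B\leq X+rsf(L/2).
\]
\end{lemma}

\begin{proof}
The polygon $P$ has $N(r,s)-B$ lattice points in its interior and $B+\lfloor X\rfloor+\lfloor Y\rfloor+1$ on its boundary. By Pick's theorem,
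\[
N(r,s)=\area(P)+\tfrac12\big(B-\lfloor X\rfloor-\lfloor Y\rfloor+1\big),
\]
and the first inequality follows since $\area(P)\leq Ar^2$. Each column $x=j<\lfloor X\rfloor$ contributes at most one point to $B$. The last column contributes at most $F(\lfloor X\rfloor)\leq F(X/2)=rsf(L/2)$.
\end{proof}

Curvature makes $B$ much smaller.

\begin{proposition}[Few points on the boundary of the hull]\label{pr:boundary}
Under the hypotheses of either theorem, $B=O(r^{1-2e})$ as $r\to\infty$, uniformly for $s$ in a compact subinterval of $(0,\infty)$.
\end{proposition}

\begin{proof}
Every point of $K$ has $x\leq r\alpha/s$ or $y\leq rs\beta$. By symmetry it suffices to count the boundary points with $x\leq r\alpha/s$. For large $r$ these lie on the upper boundary of $P$, which is the graph of a concave, nonincreasing, piecewise linear function $h$ on $[0,\lfloor X\rfloor]$, with $0\leq h\leq F$.

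Discard the $O(r^{1-2e})$ points with $x\leq r\tau/s$, and join each remaining point to the next by a \emph{step} along the graph of $h$. A step is a vector $(q,-p)$ with coprime integers $q\geq1$, $p\geq0$. Concavity of $h$ gives $p/q\leq Y/(\lfloor X\rfloor-r\alpha/s)\leq C'$. Let $m=m(p,q)$ be the number of steps equal to $(q,-p)$.

At most $X/r^{1/3}=O(r^{2/3})$ steps have $q>r^{1/3}$. Only $O(r^{2/3})$ vectors with $q\leq r^{1/3}$ are possible, and so those with $m=1$ also contribute $O(r^{2/3})$ steps. It remains to treat $q\leq r^{1/3}$ and $m\geq2$. The $m$ equal steps form a segment over a closed interval $I$ of length $\ell=mq$, on which the gap $w=F-h$ is concave and nonnegative.

\smallskip
\emph{The gap satisfies $w<2/q$ on $I$.} Suppose $w(x_0)\geq2/q$. By concavity, $w\geq1/q$ on the interval $(I+x_0)/2$, which has length $\ell/2\geq q$. Because $p$ and $q$ are coprime, this interval contains an integer $j$ for which $h(j)+1/q$ is an integer. The lattice point $(j,h(j)+1/q)$ then belongs to $K$ but not to $P$, a contradiction.

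\smallskip
\emph{The segment is short.} Since $0\leq w<2/q$, concavity gives $|w'|\leq6/(q\ell)$ on the middle third of $I$. The decreasing function $w'$ thus drops by at most $12/(q\ell)$ there, and so $|w''|\leq36/(q\ell^2)$ at some point $x$ of the middle third for which $sx/r$ is not a partition point. At this point $w'=F'+p/q$ and $w''=F''$, while \eqref{eq:curv} rescales to $\kappa+|F'(x)-F'(0)|=O(r|F''(x)|)$. As $\ell=O(r)$, we obtain
\[
\kappa+\Big|\frac pq+F'(0)\Big|\leq|w'(x)|+O\big(r|w''(x)|\big)=O\Big(\frac{r}{q\ell^2}\Big).
\]
Substituting $\ell=mq$ gives
\begin{equation}\label{eq:m}
m=O\Big(r^{1/2}q^{-3/2}\big(\kappa+|p/q+F'(0)|\big)^{-1/2}\Big).
\end{equation}

\smallskip
\emph{Summation.} For fixed $q$, the numbers $p/q+F'(0)$ are spaced $1/q$ apart. Separating the one nearest to $0$ on each side, we find
\[
\sum_{0\leq p\leq C'q}\big(\kappa+|p/q+F'(0)|\big)^{-1/2}
\leq2\kappa^{-1/2}+2\sum_{1\leq i\leq C'q}(q/i)^{1/2}=O(\kappa^{-1/2}+q).
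\]
By \eqref{eq:m}, the number of remaining steps is therefore at most a constant times
\[
r^{1/2}\sum_{q\leq r^{1/3}}\big(\kappa^{-1/2}q^{-3/2}+q^{-1/2}\big)
=O\big((r/\kappa)^{1/2}+r^{2/3}\big)=O(r^{1-2e}). \qedhere
\]
\end{proof}

\section{\bf Lower bound by averaging}\label{sec:lower}

When $s$ varies, rounding the height of a column down to an integer costs about $1/2$ on average. No smoothness is needed to make this precise.

\begin{proposition}[Lower bound on the maximal count]\label{pr:lower}
For every curve $\Gamma$ as in Section~2 and all large $r$,
\[
\max_{s>0}N(r,s)\geq Ar^2-Lr-2rf(L-2/r)-O(r^{2/3}).
\]
\end{proposition}

\begin{proof}
Let $J=[1,1+r^{-1/6}]\subset[1,2]$. For an integer $1\leq j\leq rL$, the $j$-th column has height
\[
u_j(s)=rsf(js/r), \qquad s\in J_j=J\cap[1,rL/j].
\]
This function is concave, because $xf(x)$ has decreasing right derivative $f(x)+xf'(x)$. Let $M_j$ be its maximum, and for $0\leq t\leq M_j$ let $\mu_j(t)$ be the length of the interval $\{s\in J_j:u_j(s)\geq t\}$. Then $\mu_j$ is nonincreasing, and it is concave since it measures the horizontal chords of a convex set. The midpoint rule (Lemma~\ref{le:mid}) gives
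\begin{equation}\label{eq:column}
\int_{J_j}\lfloor u_j\rfloor\ud s=\sum_{1\leq k\leq M_j}\mu_j(k)\geq\int_{J_j}\Big(u_j-\frac12\Big)\ud s-d_j,
\end{equation}
where $d_j=\mu_j(\max\{M_j-1,0\})$. Here we used $\int_0^{M_j}\mu_j=\int_{J_j}u_j$ and $\mu_j(0)=|J_j|$.

To bound $d_j$, suppose $t=M_j-1>0$ and write $\{u_j\geq t\}=[a,b]$, so that $d_j=b-a$. Since $u_j(s)/s$ is concave and $ab\leq4$,
\[
t+1\geq u_j\Big(\frac{a+b}{2}\Big)\geq\frac{a+b}{4}\Big(\frac ta+\frac tb\Big)
=t+\frac{t(b-a)^2}{4ab}\geq t+\frac{t\,d_j^2}{16}.
\]
Thus $d_j\leq4(M_j-1)^{-1/2}$. Concavity of $f$ gives $f(x)\geq L-x$, and hence $M_j\geq u_j(1)\geq rL-j$. Using $d_j\leq1$ for the last two values of $j$, we conclude that $\sum_jd_j=O(r^{1/2})$.

Summing \eqref{eq:column} over $j$ and dividing by $|J|=r^{-1/6}$ now yields
\[
\frac{1}{|J|}\int_JN(r,s)\ud s\geq\frac{1}{|J|}\int_J\sum_{1\leq j\leq X}\Big(F(j)-\frac12\Big)\ud s-O(r^{2/3}).
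\]
By Lemma~\ref{le:mid} again, the sum on the right is at least $Ar^2-(X+Y)/2-F(X-1)$. For $s\in J$ we have
\[
\frac{X+Y}{2}=Lr+Lr\frac{(s-1)^2}{2s}\leq Lr+Lr^{2/3},
\qquad F(X-1)\leq2rf(L-2/r).
\]
The proposition follows, because the maximum is at least the average.
\end{proof}

\section{\bf Proof of Theorem~\ref{th:smooth} and Theorem~\ref{th:general}}\label{sec:proof}

Let $r$ be large and $s\in S(r)$. Proposition~\ref{pr:lower} and \eqref{eq:end} show that
\begin{equation}\label{eq:lower}
N(r,s)\geq Ar^2-Lr-O(r^{1-2e}).
\end{equation}
In particular $N(r,s)>0$, so that $X,Y\geq1$. The two inequalities of Lemma~\ref{le:pick} combine to give
\[
N(r,s)\leq Ar^2-\tfrac12rs\big(L-f(L/2)\big)+\tfrac32 .
\]
Since $f(L/2)<L$, comparison with \eqref{eq:lower} bounds $s$ independently of $r$. Interchanging the axes bounds $s^{-1}$. Hence Proposition~\ref{pr:boundary} applies, and Lemma~\ref{le:pick} gives
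\begin{equation}\label{eq:upper}
N(r,s)\leq Ar^2-Lr-Lr\frac{(s-1)^2}{2s}+O(r^{1-2e}).
\end{equation}
From \eqref{eq:lower} and \eqref{eq:upper} we read off $(s-1)^2=O(r^{-2e})$ and $N(r,s)=Ar^2-Lr+O(r^{1-2e})$. \qed

\appendix
\section{\bf The midpoint rule}

\begin{lemma}\label{le:mid}
If $\mu$ is nonnegative, nonincreasing and concave on $[0,M]$, then
\[
\sum_{1\leq k\leq M}\mu(k)\geq\int_0^M\mu(t)\ud t-\frac12\mu(0)-\mu\big(\max\{M-1,0\}\big).
\]
\end{lemma}

\begin{proof}
Concavity gives $\mu(k)\geq\int_{k-1/2}^{k+1/2}\mu(t)\ud t$ for each integer $1\leq k\leq M-1/2$. The part of $[0,M]$ not covered by these unit intervals lies in the union of $[0,1/2]$ and $[\max\{M-1,0\},M]$. On each of these two intervals, bound $\mu$ by its value at the left endpoint.
\end{proof}

\end{document}
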